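# Isolating blocks for continuous flows: the Conley–Easton theorem fails from dimension four on

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for $n\ge 4$ every standard linear saddle in $\mathbb R^n$ has arbitrarily small continuous perturbations for which no isolating block of the rest point, and no exit set of such a block, is locally contractible. Hence the isolated invariant sets of continuous flows on $n$-manifolds always admit blocks that are manifolds, or merely absolute neighborhood retracts, if and only if $n\le 3$. The Conley index nevertheless has the homotopy type of a finite polyhedron in every dimension.

## 1. Introduction

Conley and Easton [CE] proved that every isolated invariant set of a smooth flow lies in an isolating block which is a manifold and whose exit set is a submanifold of its boundary (see also [WY]). This regularity is what allows one to treat a block with the tools of algebraic topology. For instance, Srzednicki's formula for the index of rest points [Sr] assumes that the block and its exit set are Euclidean neighborhood retracts.

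The Conley index itself requires no smoothness. Isolating blocks exist for every continuous flow on a locally compact metric space [Ch, Co, Ry], but the general constructions give no control of their local topology. In dimensions two and three the Conley–Easton theorem is known to hold for continuous flows. We refer to Barge [Ba], Gierzkiewicz and Wójcik [GW], Sánchez-Gabites [SG], and the summary in [BSS, Section 2.3]. In these dimensions local sections are manifolds, which is false in dimension four [Cw, CD]. Sections are, however, always absolute neighborhood retracts (ANRs). This leads to the question whether, in dimension $n\ge4$, one can at least find a block such that the block and its exit set are ANRs. To our knowledge this question has remained open.

The closest results come from the theory of retracts. Following Bing and Borsuk [BB], Singh [Sn] and Wright [Wr] constructed generalized manifolds containing no proper ANR of dimension at least two; see also [DW]. These theorems concern subsets, whereas the exit set of a block need not embed in a section. Orbits may leave a block several times, at arbitrarily short intervals. The projection of the exit set to the orbit space is therefore only finite-to-one, and it need not be locally injective.

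In the present paper we answer the question in the negative for all $n\ge4$. From the papers just mentioned we take the idea of a chain of linked sets which forces a space to extend from one link to the next. The new ingredient is a self-similar cell-like continuum which does this for all finite-to-one maps, whatever the number of sheets.

The paper is organized as follows. Section 2 states the main result. Section 3 collects the facts on blocks and cell-like maps that we use, and Section 4 constructs a cell-like decomposition of a sphere. In Section 5 we state three auxiliary theorems and derive the main result from them. Their proofs occupy Sections 6–8.

## 2. Main result

Throughout, a *flow* is a continuous action $\psi$ of $\mathbb R$. For a compact set $B$ we write $\operatorname{Inv}B$ for its largest invariant subset. Its *exit set* is
$$B^-:=\{\xi\in B\mid \psi_{[0,\delta]}(\xi)\not\subset B\text{ for all }\delta>0\}.$$
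The definition of a block varies in the literature, so we adopt a permissive one.

**Definition 2.1.** A compact set $B$ is an *isolating block* for $S$ if

- (a) $S=\operatorname{Inv}B\subset\operatorname{int}B$,
- (b) $B^-$ is closed,
- (c) for each $\xi\in B$ there is a $\delta>0$ such that each of the sets $\psi_{(0,\delta)}(\xi)$ and $\psi_{(-\delta,0)}(\xi)$ is either contained in $B$ or disjoint from $B$.

The block is *strict* if at every boundary point at least one of these two sets is disjoint from $B$.

The blocks of [CE, Ry, Ba, SG, BSS] are strict. Definition 2.1 also covers the blocks of [Ch, GW], in which orbits may slide along the boundary.

The basic example is the linear saddle
$$\varphi_t(v,w):=(e^tv,e^{-t}w),\qquad (v,w)\in\mathbb R^u\times\mathbb R^{n-u}.$$
The product $D^u\times D^{n-u}$ is a strict block for the origin, with exit set $S^{u-1}\times D^{n-u}$. Our main result shows that a small perturbation can destroy all blocks of this kind.

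**Theorem 2.2.** *Let $n\ge4$, $0<u<n$ and $\varepsilon>0$. There is a flow $\psi$ on $\mathbb R^n$ such that*

- *(i) $\psi$ agrees with $\varphi$ on the stable and unstable subspaces, $|\psi_t(\xi)-\varphi_t(\xi)|\le\varepsilon e^{|t|}|\xi|$ for all $t$ and $\xi$, and each $\psi_t$ is differentiable at the origin with derivative $\varphi_t$;*
- *(ii) $\{0\}$ is an isolated invariant set whose Conley index is the pointed $u$-sphere;*
- *(iii) if $B$ is any isolating block for $\{0\}$, then neither $B$ nor $B^-$ is locally contractible.*

In particular, no block is a manifold, a polyhedron or an ANR. Together with the known results in dimensions two and three, this gives the exact range of the Conley–Easton theorem.

**Corollary 2.3.** *For $n\ge2$ the following are equivalent:*

- *(i) $n\le3$;*
- *(ii) every isolated invariant set of every flow on an $n$-manifold has a block $B$ such that $B$ and $B^-$ are manifolds with boundary;*
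- *(iii) every such set has a block $B$ such that $B$ or $B^-$ is an ANR.*

The irregularity disappears when the exit set is collapsed. The proof of this fact uses only standard retract theory. We include it because we have not found the statement in this generality.

**Theorem 2.4.** *The Conley index of an isolated invariant set of a flow on a locally compact metric ANR is represented by a compact ANR. Hence it has the homotopy type of a finite polyhedron.*

Condition (c) is essential to our proof of Theorem 2.2(iii). We make no claim about general index pairs, or about sets satisfying only (a) and (b).

## 3. Isolating blocks and cell-like maps

### 3.1. Preliminaries

All spaces are metrizable. A space is *locally contractible* if every neighborhood of a point contains a smaller neighborhood which is null-homotopic in the first. This property holds for ANRs, passes to open subsets and retracts, and implies local path connectedness.

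A *continuum* is a non-empty compact connected space. Every sequence of continua in a compact space has a subsequence converging to a continuum in the Hausdorff metric.

A map to $\mathbb R/\mathbb Z$ *lifts* if it is the reduction of a continuous real function. On a connected, locally path connected space, a map which does not lift has non-zero degree on some loop.

### 3.2. Isolating blocks

Every isolated invariant set of a flow on a locally compact metric space has a strict block $B$, and its Conley index is the pointed homotopy type of $B/B^-$ (see [Ry, Chapter I]). For any block, let $\tau(\xi):=\sup\{t\ge0\mid\psi_{[0,t]}(\xi)\subset B\}$ be the *exit time*.

**Lemma 3.1.** *Let $B$ be an isolating block.*

- *(i) The function $\tau:B\to[0,\infty]$ is continuous. Hence the flow gives a strong deformation retraction of the open subset $\{\tau<\infty\}$ of $B$ onto $B^-$.*
- *(ii) For every point $\xi$, the set $\{t\mid\psi_t(\xi)\in B^-\}$ is closed and discrete.*

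**Proof.** Part (i) is Ważewski's lemma (see [Co, Chapter II]). For (ii), apply condition (c) at a point of $B^-$. The short forward arc is disjoint from $B$. The short backward arc is either disjoint from $B$ or contained in $B$, and in both cases it contains no exit point. ∎

### 3.3. Cell-like maps

A compact subset of an ANR is *cell-like* if it is null-homotopic in each of its neighborhoods. This holds for the intersection of a decreasing sequence of compact polyhedra, each null-homotopic in the preceding one. A map is *cell-like* if it is proper and onto and has cell-like fibers. We use the following results.

**Theorem 3.2** (see [EM] for $m=3$, and [Ca], [Da, §26] for $m\ge4$). *If $L\subset\mathbb R^m$ is cell-like and $m\ge3$, then $(\mathbb R^m/L)\times\mathbb R$ is an $(m+1)$-manifold.*

**Theorem 3.3** (see [Si] for $n\ge5$ and [Qu] for $n=4$). *Let $P:M\to N$ be a cell-like map of $n$-manifolds without boundary, $n\ge4$, and let $\delta:N\to(0,\infty)$ be continuous. Then there is a homeomorphism $h:M\to N$ with $d(h(\xi),P(\xi))<\delta(P(\xi))$ for all $\xi$.*

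**Proposition 3.4** (approximate lifting, see [Da, §16]). *Let $\pi:S^m\to X$ be a cell-like map. For every $\varepsilon>0$ there is a $\delta>0$ with the following property. If $g:D^2\to X$ and $f:\partial D^2\to S^m$ satisfy $d(\pi f,g)<\delta$ on $\partial D^2$, then $f$ extends over $D^2$ with $d(\pi f,g)<\varepsilon$.*

**Theorem 3.5** (see [La]). *A cell-like map between finite-dimensional compact ANRs is a homotopy equivalence.*

## 4. From linked tubes to a cell-like decomposition

In this section $m\ge3$ is fixed. Later we take $m=n-1$.

### 4.1. Tubes and crossings

Let $T:=D^2\times(S^1)^{m-2}$. A *tube* is a smoothly embedded copy of $T$ in an $m$-manifold. Its *core* corresponds to $\{0\}\times(S^1)^{m-2}$, and a *meridian* corresponds to $\partial D^2\times\{\mathrm{pt}\}$.

A *crossing* of a tube $T'$ is a map $f:(H,\partial H)\to(T',\partial T')$, where $H$ is a compact connected planar surface, whose class in $H_2(T',\partial T')\cong\mathbb Z$ is non-zero. We call this integer the *degree* of $f$. Up to sign, it is the intersection number of $f$ with the core. We say that $f$ *contains* a crossing of a smaller tube $T''$ if its restriction to some component of $f^{-1}(T'')$ is a crossing of $T''$.

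The next lemma uses Bing's doubling construction [Bi], applied to one circle factor at a time as in [Bl].

**Lemma 4.1.** *There are pairwise disjoint tubes $T_a\subset\operatorname{int}T$, indexed by a disjoint union $A_0\cup A_1$ of finite sets, with the following properties.*

- *(i) Each $T_a$ is null-homotopic in $T$.*
- *(ii) For $i=0,1$, every crossing of $T$ can be approximated arbitrarily closely by one which contains a crossing of some $T_a$ with $a\in A_i$.*

**Proof.** Embed $V:=D^2\times S^1$ in $S^3$ in the standard way, and let $V_1,V_2\subset\operatorname{int}V$ be the Bing double. Each $V_i$ is a solid torus contained in $D^2\times J_i$ for an arc $J_i\subset S^1$. Together with the meridian $\mu$ of $V$ they form the Borromean rings. Thus $\pi_1(S^3\setminus\operatorname{int}(V_1\cup V_2))$ is free on two generators $x,y$, and $\mu$ is conjugate to $[x,y]^{\pm1}$.

Let $f:H\to V$ be a crossing transverse to $\partial V_1\cup\partial V_2$. We claim that it contains a crossing of $V_1$ or $V_2$. Suppose not, and let $H'$ be a component of $f^{-1}(V_i)$. The meridian coordinate of $f$ has total degree zero on $\partial H'$, so it extends over $H'$. The longitude coordinate is already defined on $H'$. Hence we can redefine $f$ on each $H'$ to take values in $\partial V_i$.

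In the solid torus $S^3\setminus\operatorname{int}V$, the boundary curves of $f$ are homotopic to powers $\mu^{p_1},\dots,\mu^{p_l}$ with $\sum p_j=\deg f$. Since $H$ is planar, a product of conjugates of these powers is trivial in the free group. In the Heisenberg quotient, $[x,y]$ is central and has infinite order. Therefore $\sum p_j=0$, a contradiction.

Choose parametrizations $e_i:V\to V_i$. Let $e_i^r:T\to T$ act as $e_i$ on the disc and the $r$th circle, and as the identity on the other circles. Projecting onto these two factors, we see that a crossing of $T$ in general position contains a crossing of $e^r_1(T)$ or $e^r_2(T)$. By induction it contains a crossing of one of the disjoint tubes
$$e^1_{i_1}\circ\dots\circ e^{m-2}_{i_{m-2}}(T)\subset D^2\times J_{i_1}\times\dots\times J_{i_{m-2}}.$$
These tubes are null-homotopic in $T$.

Finally, take disjoint discs $D_0,D_1\subset\operatorname{int}D^2$. Degrees add over components, so a crossing of $T$ in general position contains a crossing of each tube $D_i\times(S^1)^{m-2}$. Let $A_i$ index the tubes obtained by the above construction inside $D_i\times(S^1)^{m-2}$. ∎

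### 4.2. Hooks

Let $G$ be the orientable manifold obtained by attaching a handle $[0,1]\times D^{m-1}$ to $T$, and let $s\in[0,1]$ be the coordinate along the handle. Define $\omega:G\to\mathbb R/\mathbb Z$ to be $0$ on $T$ and $s$ on the handle. Fix a base point $o\in\partial T$ away from the handle.

A *hook* is the image $G'=h(G)$ of a smooth embedding of $G$ in an $m$-manifold. Let $T'$ be a tube in the interior of a smooth closed ball $\Omega$. We say that $G'$ *catches $T'$ in $\Omega$* if

- $G'\cap T'=\emptyset$ and $h(T)\cap\Omega=\emptyset$, and
- some loop in $G'$ passing once over the handle is homotopic, in the complement of $T'$, to a meridian of $T'$.

This relation is preserved by embeddings of the ambient manifold. The core of $T'$ bounds a chain in $\Omega$, so loops in $h(T)$ do not link it. Hence, in $S^m$, every loop $\ell$ in $G'$ satisfies
$$\operatorname{lk}(\ell,\text{core of }T')=\pm\deg(\omega\circ h^{-1}\circ\ell).\tag{1}$$

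To extend a tube disjoint from $\Omega$ to a hook catching $T'$, run an arc from its boundary into $\Omega$, once around a meridian of $T'$, and back alongside itself. Then thicken the arc to a handle. Since $m\ge3$, general position allows us to do this for finitely many tubes at once, keeping the hooks disjoint.

### 4.3. The continuum $L$

In the interior of the handle of $G$ choose balls $\Omega_+\subset\{0.3<s<0.4\}$ and $\Omega_-\subset\{0.6<s<0.7\}$, and tubes $T_\pm\subset\operatorname{int}\Omega_\pm$. Put $A:=A_0\cup A_1\cup\{+,-\}$. For $a\in A$ let $a^*:=-$ if $a=+$, and $a^*:=+$ otherwise. The map $\omega$ lifts on each of the connected sets
$$R_+:=\{0.3<s<0.7\},\qquad R_-:=G\setminus\{s=1/2\}.$$

Extend the tubes $T_a$, $a\in A$, to disjoint hooks $G_a=h_a(G)\subset\operatorname{int}G$ with $h_a(T)=T_a$, so that $G_a$ catches $T_{a^*}$ in $\Omega_{a^*}$. Choose the arcs in such a way that
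$$G_+\cup\Omega_-\subset R_+,\qquad G_a\cup\Omega_+\subset R_-\quad\text{for }a\ne+.\tag{2}$$
Thus $G_+$ and $G_-$ catch each other's tubes, and together they go once over the handle of $G$. Each $G_a$ is null-homotopic in $G$, because $T_a$ is, and the additional loop is homotopic to a meridian lying in a ball.

Next join $o$ to each $h_a(o)$ by an arc. Choose these arcs disjoint except at $o$, with interiors in $\operatorname{int}G\setminus\bigcup_bG_b$. Let $\Gamma$ be their union, and put $K:=\Gamma\cup\bigcup_aG_a$. Then $K$ is null-homotopic in $G$ relative to $o$. Hence $\omega|_K$ has a lift $\tilde\omega$ with $\tilde\omega(o)=0$.

The hooks are regular neighborhoods of complexes of codimension at least two, so each arc can be made to pass over the handle any prescribed number of times. We use this freedom to arrange that
$$\tilde\omega=i\quad\text{on }T_a\quad\text{for }a\in A_i,\ i=0,1.\tag{3}$$

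For a word $\alpha=a_1\dots a_d$ in $A$, of length $|\alpha|=d$, put
$$h_\alpha:=h_{a_1}\circ\dots\circ h_{a_d},\qquad G_\alpha:=h_\alpha(G),\qquad T_\alpha:=h_\alpha(T).$$
The empty word corresponds to the identity. Define
$$K_d:=\bigcup_{|\beta|<d}h_\beta(\Gamma)\ \cup\bigcup_{|\alpha|=d}G_\alpha,\qquad L:=\bigcap_{d\ge0}K_d.$$

**Proposition 4.2.** *The set $L\subset K$ is a cell-like continuum, and $h_\alpha(L)\subset L$ for every $\alpha$. There are compact sets $C_0,C_1\subset L\cap T$ such that $\tilde\omega=i$ on $C_i$, and every crossing of $T$ meets both of them.*

**Proof.** The set $K_d$ is a finite tree with the hooks $G_\alpha$ attached at the points $h_\alpha(o)$. We obtain $K_{d+1}$ by replacing each $G_\alpha$ with $h_\alpha(K)$. Contracting these sets inside $G_\alpha$, and then contracting the tree, shows that $K_{d+1}$ is null-homotopic in $K_d$. Hence $L$ is cell-like. The inclusion $h_\alpha(L)\subset L$ follows from $h_\alpha(K_d)\subset K_{d+|\alpha|}$.

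For $d\ge1$ let $C_{i,d}$ be the union of the tubes $T_\alpha$ over all words of length $d$ in $A_0\cup A_1$ whose first letter is in $A_i$. These compact sets decrease to a set $C_i\subset L\cap T$, on which $\tilde\omega=i$ by (3). Applying Lemma 4.1 $d$ times, we see that a crossing of $T$ comes arbitrarily close to $C_{i,d}$. It therefore meets every $C_{i,d}$, and hence $C_i$. ∎

### 4.4. The decomposition

Write the points of $\mathbb R^m$ as $y=(p,r)\in\mathbb R^{m-1}\times\mathbb R$. Fix $0<\eta\le1/10$. For $k\ge1$ and $j\in\mathbb Z$ put
$$\rho_k:=\eta2^{-k},\qquad y_{k,j}:=(2^{-k},0,\dots,0,j\rho_k).$$
Let $\Omega_{k,j}$ be the ball of radius $\rho_k/4$ centered at $y_{k,j}$, and choose a tube $T_{k,j}$ in its interior.

For $|j|\rho_k\le k$, extend $T_{k,j}$ to a hook $G_{k,j}$ which catches $T_{k,j+1}$ in $\Omega_{k,j+1}$. Choose these hooks pairwise disjoint, with $G_{k,j}$ within distance $2\rho_k$ of $y_{k,j}$. They have pairwise disjoint open neighborhoods $U_{k,j}$, with $U_{k,j}$ within distance $3\rho_k$ of $y_{k,j}$. Thus the $k$th chain is finite, has links of size $O(\rho_k)$, and runs from $r\approx-k$ to $r\approx k$.

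Let $L_{k,j}\subset G_{k,j}$ be the copy of $L$. These continua form a null sequence in $S^m=\mathbb R^m\cup\{\infty\}$. Collapsing each of them to a point therefore gives a compact metrizable space $X$ and a cell-like map
$$\pi:S^m\to X.$$

## 5. The correspondence between the decomposition and the flow

In this section we state three theorems and show that they imply the results of Section 2.

### 5.1. Propagation along the chains

The first theorem says that a locally contractible space which covers the lower end of $X$ with finitely many sheets cannot stop at a finite height.

**Theorem 5.1.** *Let $Z$ be a compact locally contractible space. Let $q:Z\to X$ be continuous, with $q^{-1}(x)$ finite for all $x\ne\pi(\infty)$. Assume that for some $R>0$ there is a continuous map*
$$\kappa:\{(p,r)\in\mathbb R^m\mid r<-R\}\to Z\qquad\text{with}\qquad q\circ\kappa=\pi.$$
*Then $q(Z)$ contains points $\pi(p,r)$ with $r$ arbitrarily large.*

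### 5.2. The collapsing map

Let $m=n-1$. Choose a smooth open embedding $c=(c_1,c_2):\mathbb R^{m-1}\to S^{u-1}\times S^{n-u-1}$, and define an open embedding $\Phi:\mathbb R^m\times\mathbb R\to\mathbb R^n$ by
$$\Phi(p,r,t):=\bigl(e^tc_1(p),\,e^{r-t}c_2(p)\bigr).$$
In these coordinates $\varphi$ is translation in $t$, and $|v||w|=e^r$. If $Y\subset\mathbb R^m$ is compact, then $|\Phi(y,t)|\to\infty$ as $|t|\to\infty$, uniformly in $y\in Y$. Hence
$$\Phi(Y\times\mathbb R)\text{ is closed in }\mathbb R^n\text{ for every compact }Y\subset\mathbb R^m.\tag{4}$$

**Theorem 5.2.** *There is a continuous surjection $\Theta:\mathbb R^n\to\mathbb R^n$ such that*

- *(i) its non-degenerate fibers are exactly the sets $\Phi(L_{k,j}\times\{t\})$;*
- *(ii) it is the identity on the stable and unstable subspaces of $\varphi$;*
- *(iii) $|\Theta(\xi)-\xi|\le\Lambda\eta|\xi|$, where $\Lambda$ depends only on $c$, and $\Theta(\xi)-\xi=o(|\xi|)$ as $\xi\to0$.*

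### 5.3. The quotient of a block

**Theorem 5.3.** *Let $B$ be a strict block of a flow on a locally compact metric ANR $M$. Then $B/B^-$ is a compact ANR, which is finite-dimensional if $M$ is.*

Strict blocks exist, and every compact ANR has the homotopy type of a finite polyhedron [We]. Thus Theorem 2.4 is a consequence of Theorem 5.3.

### 5.4. Proof of Theorem 2.2

Choose $\eta$ with $\Lambda\eta\le\min\{1/2,\varepsilon/4\}$. Then $|\xi|\le2|\Theta(\xi)|$, so $\Theta$ is a proper surjection. The flow $\varphi$ permutes its fibers. Hence
$$\psi_t\circ\Theta=\Theta\circ\varphi_t$$
defines a continuous flow $\psi$ on $\mathbb R^n$.

*Property (i).* For $\zeta=\Theta(\xi)$ we have
$$\psi_t(\zeta)-\varphi_t(\zeta)=\bigl(\Theta(\varphi_t\xi)-\varphi_t\xi\bigr)+\varphi_t\bigl(\xi-\Theta(\xi)\bigr).$$
By Theorem 5.2(iii), the norm of this vector is at most $4\Lambda\eta e^{|t|}|\zeta|$, and for fixed $t$ it is $o(|\zeta|)$. The remaining assertion follows from Theorem 5.2(ii).

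*Property (ii).* Since $\Theta$ is proper, the origin is the only bounded orbit of $\psi$. To compute its index we compare two pairs by a collapsing map, as is done in cohomology in [BKMW, Section 8].

Let $B$ be a strict block for $\psi$. Then $\Theta^{-1}(B)$ is a strict block for $\varphi$, with exit set $\Theta^{-1}(B^-)$. The induced map
$$\Theta^{-1}(B)/\Theta^{-1}(B^-)\to B/B^-$$
is cell-like and preserves base points. By Theorems 5.3 and 3.5 it is a homotopy equivalence, and it is a pointed one because ANRs are well pointed. Its domain represents the index of the linear saddle, which is the pointed $u$-sphere.

*Property (iii).* Define $Q_0:\mathbb R^n\to S^m$ by $Q_0(\Phi(y,t)):=y$, and $Q_0:=\infty$ outside the image of $\Phi$. This map is continuous by (4). Since $\pi Q_0$ is constant on the fibers of $\Theta$, there is a continuous map $Q:\mathbb R^n\to X$ with $Q\Theta=\pi Q_0$. For $y\in\mathbb R^m$, the fiber $Q^{-1}(\pi(y))$ is the single orbit
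$$t\mapsto\Theta\Phi(y,t)$$
of $\psi$, and this orbit tends to infinity in both time directions.

Let $B$ be any block for $\{0\}$, and suppose that $Z:=B^-$ is locally contractible. Put $q:=Q|_Z$. By Lemma 3.1(ii), the fibers of $q$ over $X\setminus\{\pi(\infty)\}$ are finite.

We have $|\Phi(p,r,r/2)|=\sqrt2\,e^{r/2}$. Hence there is an $R>0$ such that $\Theta\Phi(p,r,r/2)\in B$ whenever $r<-R$. Let $\kappa(p,r)$ be the point at which the forward orbit of this point first leaves $B$. By Lemma 3.1(i) the map $\kappa$ is continuous, and $q\kappa=\pi$.

Theorem 5.1 now yields points $\Phi(p,r,t)\in\Theta^{-1}(B)$ with $r$ arbitrarily large. This is impossible, because $e^r=|v||w|$ is bounded on the compact set $\Theta^{-1}(B)$. Thus $B^-$ is not locally contractible. Since it is a retract of an open subset of $B$, neither is $B$. ∎

## 6. Proof of Theorem 5.1

The proof has three steps. We first define crossings carried by $Z$. We then show that a loop around a hook produces a crossing of the tube it catches. Finally, and this is the main step, we show that a crossing of the tube of a hook produces a loop around that hook.

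### 6.1. Auxiliary lemmas

Call a pair $(k,j)$ *good* if every loop in the open set $q^{-1}(\pi(U_{k,j}))$ is null-homotopic in $Z$.

**Lemma 6.1.** *For every $R'>0$ and all sufficiently large $k$, every pair $(k,j)$ with $|j|\rho_k\le R'$ is good.*

**Proof.** Since $Z$ is compact and locally contractible, there is a $\delta>0$ such that all loops of diameter less than $\delta$ are null-homotopic. If the lemma failed, we would obtain loops of diameter at least $\delta$ lying over sets $U_{k,j}$ which shrink to a point $y\in\mathbb R^m$. A Hausdorff limit of these loops would be a non-degenerate continuum in the finite set $q^{-1}(\pi(y))$. ∎

Consider the compact space
$$\tilde Z:=\{(z,y)\in Z\times S^m\mid q(z)=\pi(y)\},$$
and put $\tilde Z_Y:=\tilde Z\cap(Z\times Y)$ for $Y\subset S^m$. Functions on $Y$ are regarded as functions on $Z\times Y$.

A *limit crossing* of a tube $T'\subset S^m$ is a subset of $\tilde Z$ which is the Hausdorff limit of the images of maps
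$$(g_\nu,f_\nu):H_\nu\to Z\times T',$$
where each $f_\nu$ is a crossing of $T'$. Every limit crossing is a continuum in $\tilde Z_{T'}$.

**Lemma 6.2.** *Let $h:G\to S^m$ be a smooth embedding. Every limit crossing of $h(T)$ contains a limit crossing of $h(T_a)$ for some $a\in A_0$. Moreover, it meets both $Z\times h(C_0)$ and $Z\times h(C_1)$.*

**Proof.** For the first claim, perturb $f_\nu$ by less than $1/\nu$ as in Lemma 4.1. Pass to a subsequence along which the index $a$ is constant and the images of the smaller crossings converge. The second claim follows from Proposition 4.2 and compactness. ∎

### 6.2. From loops to crossings

**Lemma 6.3.** *Let $(k,j)$ be good, and let $G'=h(G)\subset U_{k,j}$ be a hook which catches a tube $T'$ in a ball $\Omega$. Let $E\subset\tilde Z_{G'}$ be a continuum on which $\omega':=\omega\circ h^{-1}$ does not lift. Then some continuum in $\tilde Z_\Omega$ meets $E$ and contains a limit crossing of $T'$.*

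**Proof.** Choose an open neighborhood $O\subset U_{k,j}\setminus T'$ of $G'$ which deformation retracts onto $G'$. Extend $\omega'$ to $O$ by the retraction. Then (1) holds for loops in $O$.

Let $W_\nu$ be the component containing $E$ of the open $1/\nu$-neighborhood of $E$ in $Z\times S^m$. For large $\nu$ we have
$$W_\nu\subset q^{-1}(\pi(U_{k,j}))\times O.$$
The set $W_\nu$ is connected and locally path connected, and $\omega'$ does not lift on it. Hence it contains a loop $(g_\nu,f_\nu)$ on which $\omega'$ has non-zero degree.

Since $(k,j)$ is good, $g_\nu$ extends to a map $D^2\to Z$. On $\partial D^2$ the distance between $qg_\nu$ and $\pi f_\nu$ tends uniformly to zero. By Proposition 3.4 we can extend $f_\nu$ over $D^2$ so that the same holds on $D^2$. Consequently all limit points of the discs $(g_\nu,f_\nu)(D^2)$ lie in $\tilde Z$. After a small perturbation, $f_\nu$ is smooth, and both $f_\nu$ and its restriction to $\partial D^2$ are transverse to $\partial\Omega$ and $\partial T'$.

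By (1), the intersection number of $f_\nu$ with the core of $T'$ is non-zero. It is the sum of the contributions of the components of $f_\nu^{-1}(\Omega)$. A component disjoint from $\partial D^2$ defines a class in $H_2(\Omega,\partial\Omega)=0$, so it contributes zero. Therefore some component $P_\nu$ meets $\partial D^2$ and has a non-zero contribution. It contains a component $H_\nu$ of $f_\nu^{-1}(T')$ of non-zero degree, and $f_\nu|_{H_\nu}$ is a crossing of $T'$.

Pass to a subsequence along which the images of $P_\nu$ and $H_\nu$ converge. The first limit is a continuum in $\tilde Z_\Omega$ which meets $E$. It contains the second limit, which is a limit crossing of $T'$. ∎

### 6.3. From crossings to loops

Fix a good pair $(k,j)$ and identify $G$ with $G_{k,j}$, so that $L=L_{k,j}$. Put $\omega_\alpha:=\omega\circ h_\alpha^{-1}$.

**Proposition 6.4.** *For every word $\alpha$, each limit crossing of $T_\alpha$ lies in a continuum in $\tilde Z_{G_\alpha}$ on which $\omega_\alpha$ does not lift.*

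**Proof.** We argue by downward induction on $|\alpha|$.

*Long words.* The compact sets $q^{-1}(\pi(K_d))$ decrease to the finite set $F:=q^{-1}(\pi(L))$. For large $d$ they lie in a union of disjoint open neighborhoods of the points of $F$. Hence there is a $d$ such that no continuum in $q^{-1}(\pi(K_d))$ contains two different points of $F$.

Let $|\alpha|\ge d$, and let $C$ be a limit crossing of $T_\alpha$. By Lemma 6.2 it contains points $(z_i,y_i)$ with $y_i\in h_\alpha(C_i)\subset L$, for $i=0,1$. Then $z_0,z_1\in F$. The projection of $C$ to $Z$ is a continuum in $q^{-1}(\pi(K_d))$, so $z_0=z_1$. It follows that
$$E:=C\cup\bigl(\{z_0\}\times h_\alpha(L)\bigr)$$
is a continuum in $\tilde Z_{G_\alpha}$.

Suppose that $\lambda$ is a lift of $\omega_\alpha$ on $E$. Since $\omega_\alpha=0$ on $T_\alpha$, the function $\lambda$ is constant on $C$. On the continuum $\{z_0\}\times h_\alpha(L)$ it differs from $\tilde\omega\circ h_\alpha^{-1}$ by a constant. By Proposition 4.2 this gives $\lambda(z_0,y_1)-\lambda(z_0,y_0)=1$. Both points lie in $C$, a contradiction.

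*The inductive step.* Assume the assertion for all words $\alpha a$ with $a\in A$. Let $C$ be a limit crossing of $T_\alpha$, and let $E$ be the component of $\tilde Z_{G_\alpha}$ containing it. Suppose that $\omega_\alpha$ has a lift $\lambda$ on $E$.

Consider any limit crossing $C'\subset E$ of a tube $T_{\alpha a}$. By the inductive assumption, $C'$ lies in a continuum in $\tilde Z_{G_{\alpha a}}$ on which $\omega_{\alpha a}$ does not lift. The hook $G_{\alpha a}$ catches $T_{\alpha a^*}$ in $h_\alpha(\Omega_{a^*})$. Lemma 6.3 therefore gives a limit crossing $C''$ of $T_{\alpha a^*}$, together with a continuum which contains $C'\cup C''$ and lies over
$$h_\alpha(G_a\cup\Omega_{a^*}).$$
This continuum lies in $\tilde Z_{G_\alpha}$ and meets $E$, so it is contained in $E$.

If $a=+$, then by (2) this continuum lies over $h_\alpha(R_+)$. On it, $\lambda$ differs by a constant from $s\circ h_\alpha^{-1}$. Hence
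$$\min_{C''}\lambda>\max_{C'}\lambda+0.2.$$
If $a=-$, the continuum lies over $h_\alpha(R_-)$. A lift of $\omega$ on $R_-$ is given by $s-1$ where $s>1/2$, by $0$ on $T$, and by $s$ where $s<1/2$. It is less than $-0.3$ on $T_-$ and greater than $0.3$ on $T_+$. So the same inequality holds.

By Lemma 6.2, $E$ contains a limit crossing of $T_{\alpha a}$ for some $a\in A_0$. Repeating the above construction, we obtain an infinite sequence of limit crossings in $E$, alternately of $T_{\alpha+}$ and $T_{\alpha-}$. Along this sequence $\lambda$ tends to infinity. This contradicts the compactness of $E$. ∎

### 6.4. Conclusion of the proof

Let $R'>R$. By Lemma 6.1 we can choose $k\ge R'+2$ such that all pairs $(k,j)$ with $|j|\rho_k\le R'+2$ are good. Choose $j_0$ and $j_1$ with
$$-R-2<j_0\rho_k<-R-1,\qquad R'+1<j_1\rho_k<R'+2.$$
If $f:D^2\to T_{k,j_0}$ is a meridian disc, then the image of $(\kappa f,f)$ is a limit crossing of $T_{k,j_0}$.

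Let $j_0\le j<j_1$, and suppose that $T_{k,j}$ has a limit crossing. Proposition 6.4, applied to the empty word, and Lemma 6.3 show that $T_{k,j+1}$ has one too. By induction, $T_{k,j_1}$ has a limit crossing. Hence $q(Z)$ meets $\pi(T_{k,j_1})$, and $r>R'$ on this tube. ∎

## 7. Proof of Theorem 5.2

We first collapse a single family $L\times\{t\}$, and then do so for all hooks at once.

### 7.1. An auxiliary lemma

**Lemma 7.1.** *Let $U\subset\mathbb R^m$ be a bounded open neighborhood of a cell-like set $L$, and let $\rho>0$. There is a continuous map $\theta:\mathbb R^m\times\mathbb R\to\mathbb R^m\times\mathbb R$ such that*

- *(i) $\theta$ is the identity outside $U\times\mathbb R$ and maps $U\times\mathbb R$ onto itself;*
- *(ii) $\theta$ changes the last coordinate by less than $\rho$;*
- *(iii) its fibers are the sets $L\times\{t\}$ and single points.*

**Proof.** Give $(\mathbb R^m/L)\times\mathbb R$ a product metric, and let $P$ be the quotient map onto it. Put $N:=(U/L)\times\mathbb R$, and let $b$ denote the distance to the complement of $N$. By Theorem 3.2, $N$ is a manifold of dimension $m+1\ge4$. By Theorem 3.3 there is a homeomorphism $h:U\times\mathbb R\to N$ with
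$$d(h(\xi),P(\xi))<\min\{\rho,\tfrac12b(P(\xi))\}.$$
Define $\theta:=h^{-1}P$ on $U\times\mathbb R$, and let $\theta$ be the identity elsewhere. Properties (i)–(iii) are immediate.

It remains to check continuity at a point $\xi\in\partial U\times\mathbb R$. Let $\xi_\nu\to\xi$ with $\xi_\nu\in U\times\mathbb R$, and put $\zeta_\nu:=\theta(\xi_\nu)$. Then
$$d(P(\xi_\nu),P(\zeta_\nu))<\tfrac12b(P(\zeta_\nu)),$$
so $b(P(\zeta_\nu))\le2b(P(\xi_\nu))\to0$. Thus $P(\zeta_\nu)\to P(\xi)$. Since $P$ is proper and $P^{-1}(P(\xi))=\{\xi\}$, we get $\zeta_\nu\to\xi$. ∎

### 7.2. The map $\Theta$

Let $\theta_{k,j}$ be given by Lemma 7.1 for $L_{k,j}$, $U_{k,j}$ and $\rho_k$. Define $\Theta:=\Phi\theta_{k,j}\Phi^{-1}$ on $\Phi(U_{k,j}\times\mathbb R)$, and let $\Theta$ be the identity elsewhere. Then $\Theta$ is onto and satisfies (i) and (ii) of Theorem 5.2.

The map $\theta_{k,j}$ changes each of $p$, $r$ and $t$ by at most $6\rho_k$. All the sets $U_{k,j}$ lie in $\{|p|\le1\}$, where $c$ is Lipschitz. The formula for $\Phi$ therefore gives
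$$|\Theta(\xi)-\xi|\le\Lambda\rho_k|\xi|\qquad\text{for }\xi\in\Phi(U_{k,j}\times\mathbb R),\tag{5}$$
with $\Lambda$ depending only on $c$. This proves the first estimate in (iii).

For $\xi$ as in (5) we also have $|\xi|^2\ge|v||w|=e^r\ge e^{-k-1}$. Thus only large $k$ occur near the origin, and (5) gives the second estimate.

Finally, let $\Theta_l$ be defined like $\Theta$, using only the finitely many pairs $(k,j)$ with $k\le l$. By (4) and Lemma 7.1, each $\Theta_l$ is continuous. By (5), $\Theta_l\to\Theta$ uniformly on compact sets. Hence $\Theta$ is continuous. ∎

## 8. Proof of Theorem 5.3

We treat the complement of the base point first, and then the base point itself.

**Lemma 8.1.** *If $B$ is a strict block, then $B\setminus B^-$ is an ANR.*

**Proof.** By Hanner's theorem, a space which is locally an ANR is an ANR [Hu]. The claim is clear at interior points of $B$, so let $\xi\in\partial B\setminus B^-$.

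Strictness implies that if an orbit segment lies in $B$, then all its points other than the endpoints lie in $\operatorname{int}B$. Hence there is a $\delta>0$ with
$$\psi_{[-\delta,0)}(\xi)\cap B=\emptyset,\qquad\psi_{(0,\delta]}(\xi)\subset\operatorname{int}B.$$
Since $B^-$ is closed, $\xi$ has an open neighborhood $O$ in $M$ such that every $\zeta\in O$ satisfies
$$\psi_{-\delta}(\zeta)\notin B,\qquad\psi_\delta(\zeta)\in\operatorname{int}B,\qquad\psi_{[-\delta,\delta]}(\zeta)\cap B^-=\emptyset.$$

Orbits leave $B$ only through $B^-$. Therefore the set of $t\in[-\delta,\delta]$ with $\psi_t(\zeta)\in B$ is an interval $[e(\zeta),\delta]$. The function $e$ is lower semicontinuous because $B$ is closed. It is upper semicontinuous because $\psi_t(\zeta)\in\operatorname{int}B$ for $e(\zeta)<t\le\delta$.

Thus $\chi(\zeta):=\psi_{\max\{0,e(\zeta)\}}(\zeta)$ defines a continuous map $O\to B$ which is the identity on $O\cap B$. It retracts the open set $\chi^{-1}(O)\subset M$ onto $O\cap B$. Hence $O\cap B$ is an ANR. ∎

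**Proof of Theorem 5.3.** If $B^-=\emptyset$, then $B/B^-$ is $B$ with an isolated point added, and Lemma 8.1 suffices. Otherwise, Lemma 3.1(i) shows that the base point of $B/B^-$ is a strong deformation retract of one of its neighborhoods. Its complement is an ANR by Lemma 8.1.

By a theorem of Kruse and Liebnitz [KL], a metrizable space is an ANR if it contains a closed ANR which is a strong neighborhood deformation retract and whose complement is an ANR. Hence $B/B^-$ is an ANR. It is the union of a point and a subset of $M$, so it is finite-dimensional if $M$ is. ∎
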